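# The Imaginary Part of the Optical Conductivity Determines the Pairing Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse problem for the optical conductivity is studied in isotropic Eliashberg theory, with ladder vertex corrections, at any coupling strength and for any bounded phonon spectrum. In the dirty limit, the imaginary part of the conductivity at a single temperature below $T_c$ is proved to determine the gap function, the pairing spectrum $\alpha^2F$ and the Coulomb term uniquely. At finite scattering, two different superconductors can share a conductivity for at most finitely many impurity rates. In the normal state the vertex-corrected problem is inverted in closed form, for both the transport and the pairing spectrum. A bound shows that the normal state is nevertheless very insensitive to forward scattering. For Ba$_{1-x}$K$_x$BiO$_3$, the room temperature conductivity therefore tests the transport coupling, while the superconducting state of a dirty sample fixes the pairing coupling.

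## I. INTRODUCTION

Infrared spectroscopy is often used to decide whether phonons drive a superconductor. Such a decision presupposes that the conductivity determines the pairing interaction. This is not obvious. Scattering enters the conductivity mainly through the transport spectrum $\alpha^2_{tr}F$, while pairing depends on $\alpha^2F$ and on the Coulomb parameter $\mu^*$.

Marsiglio, Carbotte, Puchkov and Timusk [1] showed that $\nu\sigma_2(\nu)$ has a minimum near twice the gap. They then fitted data on Ba$_{1-x}$K$_x$BiO$_3$ (BKBO), using a fixed spectral shape and no vertex corrections. They obtained $\lambda\approx0.2$ and concluded that the pairing is not due to phonons. Kaufmann, Dolgov and Salje [2] found $\lambda\le0.2$ above $T_c$ but $\lambda=0.7$ below it. They considered momentum dependent coupling as a cause and rejected it in the simplest approximation, leaving the treatment of vertex corrections open. Later calculations favour $\lambda$ of order one or larger [3,4].

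Optical analogues of the tunnelling inversion of McMillan and Rowell [5] have been developed from approximate formulas [6,7] and by numerical regularization [8]. The closest exact result is due to Shulga [9], who inverted the normal state conductivity on the Matsubara axis. He did not distinguish $\alpha^2F$ from $\alpha^2_{tr}F$, and he treated the superconducting state numerically. Maslov and Chubukov [10] showed that the conductivity of a Fermi liquid simplifies at the first Matsubara frequency even with vertex corrections. We know of no uniqueness theorem for the superconducting state, and of no exact inversion that includes vertex corrections.

This paper supplies both. The equations are set out in section II. The normal state is inverted in section III, which builds on Shulga's use of Matsubara frequencies. Section IV contains the main result, uniqueness below $T_c$. BKBO is discussed in section V, and section VI is a summary.

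## II. FORMALISM

We consider a wide band with a spherical Fermi surface and isotropic impurity scattering at rate $1/\tau$. The electron-phonon coupling may depend on the scattering angle $\vartheta$ in any way. Its angular average is $\alpha^2F$, and its average with weight $1-\cos\vartheta$ is $\alpha^2_{tr}F$. Both are positive measures on $0<\Omega\le\Omega_{max}$. Define

$$\lambda(\nu)=2\int d\Omega\,\frac{\Omega\,\alpha^2F(\Omega)}{\Omega^2+\nu^2},\qquad \lambda=\lambda(0)<\infty, \tag{1}$$

and define $\lambda_{tr}(\nu)$ and $\lambda_{tr}$ in the same way. We write

$$\lambda_m=\lambda(2\pi Tm),\qquad a_m=\lambda_{tr}(2\pi Tm),\qquad b_m=\lambda_m-a_m .$$

Then $|b_m|\le\lambda_m$. Neglecting vertex corrections amounts to setting $b_m=0$.

Unless $T$ appears explicitly, energies are in units of $2\pi T$. Fermion frequencies are then half-integers $x$, boson frequencies are integers $m$, and the impurity rate is $\Gamma=1/(2\pi T\tau)$. For a real, even gap function $\Delta_x$, put $(f_x,g_x)=(\Delta_x,x)/\sqrt{x^2+\Delta_x^2}$. The Eliashberg equations are

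$$R_xg_x=x+\tfrac12(\lambda*g)_x+\tfrac12\Gamma g_x,\qquad R_xf_x=\tfrac12(\lambda*f)_x-C_x+\tfrac12\Gamma f_x, \tag{2}$$

where $(\lambda*g)_x=\sum_y\lambda_{x-y}g_y$.

The usual Coulomb term is $C_x=\frac12\mu^*\sum_{|y|<\omega_c}f_y$. It is applied either at all $x$, as in Ref. [1], or only for $|x|<\omega_c$. We allow $C_x$ to be any even real sequence equal to a constant $C_\infty$ at large $|x|$. This covers both conventions and both signs of $\mu^*$.

Eliminating $R_x$ gives an equation without $\Gamma$,

$$xf+Cg=g\,(\ell*f)-f\,(\ell*g). \tag{3}$$

Here $\ell_m=\lambda_m/2$ for $m\ne0$. The term $\ell_0$ cancels, and we choose it so that $\sum_m\ell_m=0$. Equation (3) implies $f_x=O(1/|x|)$.

The conductivity $\sigma=\sigma_1+i\sigma_2$ is measured in units of $ne^2/m_b$, with $m_b$ the band mass. The function $-i\nu\sigma(\nu)$ is bounded and analytic in the upper half plane. Its value at $\nu=im$ is therefore an average of the imaginary part of the conductivity,

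$$Q_m=\frac2\pi\int_0^\infty d\nu\,\frac{m}{\nu^2+m^2}\,\nu\sigma_2(\nu),\qquad m\ge1. \tag{4}$$

The static response $Q_0$ is the zero frequency limit of $\nu\sigma_2$, which gives the penetration depth [1].

We calculate $Q_m$ in the ladder approximation, using its quasiclassical form [11]. Write $\hat g_x=g_x\tau_3+f_x\tau_1=\cos\theta_x\,\tau_3+\sin\theta_x\,\tau_1$, a unit vector as in Ref. [12]. By Eq. (2), $\hat g$ is the sign of the matrix $R\hat g$ of frequency plus self-energy. A perturbation $\hat X_x$ connecting $x$ with $x+m$ changes it, to first order, by

$$\delta\hat g_x=\frac{\hat X_x-\hat g_x\hat X_x\hat g_{x+m}}{R_x+R_{x+m}},\qquad \hat X_x=\tau_3+\tfrac12\sum_yb_{x-y}\,\delta\hat g_y .$$

The two parts of $\hat X$ are the vector potential and the induced p-wave self-energy. The current is $Q_m=\frac14\sum_x{\rm Tr}\,\tau_3\delta\hat g_x$.

In the $(\tau_3,\tau_1)$ plane, $\hat X\mapsto\hat g_x\hat X\hat g_{x+m}$ is the reflection about the direction $\chi_x=(\theta_x+\theta_{x+m})/2$. Hence $\delta\hat g_x=2u_x(\sin\chi_x\,\tau_3-\cos\chi_x\,\tau_1)$ for some scalar $u_x$, and

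$$Q_m=\langle s,(\Gamma+K_m)^{-1}s\rangle,\qquad s_x=\sin\chi_x, \tag{5}$$

$$(K_mu)_x=(R_x+R_{x+m}-\Gamma)u_x-\sum_yb_{x-y}\cos(\chi_x-\chi_y)\,u_y .$$

For $b=0$ this is the Matsubara form of the conductivity used in Ref. [1].

The symmetric operator $K_m$ is independent of $\Gamma$. It differs from multiplication by $|x|+|x+m|$ by a bounded operator. Since $s_x=O(1/|x|)$, the resolvent identity gives

$$\Gamma Q_m=D_m+O\!\left(\frac{\ln\Gamma}{\Gamma}\right),\qquad D_m=\sum_xs_x^2=\tfrac12\sum_x\left(1-g_xg_{x+m}+f_xf_{x+m}\right). \tag{6}$$

At fixed $m$, the error is uniform when $\sum_k\lambda_k$ and $\sup|C_x|$ are bounded.

The limit $D_m$ is the dirty limit formula of Mattis, Bardeen and Nam [13]. It contains neither $\alpha^2_{tr}F$ nor the plasma frequency, because $\Gamma Q_m$ is the average (4) with $\sigma$ measured in units of the residual normal state conductivity.

## III. THE NORMAL STATE

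When $f=0$, only the $m$ frequencies with $-m<x<0$ contribute to Eq. (5). Label them by $n=0,\dots,m-1$. Equation (2) gives $R_x+R_{x+m}=m+\Gamma+\sum_{n'}\lambda_{n-n'}$, so that $Q_m=\sum_nu_n$ with

$$U_nu_n+\sum_{n'}b_{n-n'}(u_n-u_{n'})=1,\qquad U_n=m+\Gamma+\sum_{n'}a_{n-n'}. \tag{7}$$

The matrix is diagonally dominant. Its unique solution is symmetric under $n\to m-1-n$.

For $m=1$ and $m=2$ the solution is constant and $b$ drops out. With $\gamma=\Gamma+\lambda_{tr}$,

$$\frac1{Q_1}=1+\gamma,\qquad \frac2{Q_2}=2+\gamma+a_1 . \tag{8}$$

For $m=3$ we have $U_0=3+\gamma+a_1+a_2$ and $U_1=3+\gamma+2a_1$. The equations are

$$(U_0+b_1)u_0-b_1u_1=1,\qquad (U_1+2b_1)u_1-2b_1u_0=1,$$

with $Q_3=2u_0+u_1$. Solving them gives

$$\frac9{Q_3}=2U_0+U_1-\frac{2(a_1-a_2)^2}{U_0+2U_1+9b_1}.$$

The denominator is positive because $b_1\ge-a_1/2$. If $\alpha^2_{tr}F\neq0$, then $a_1>a_2$ and we can solve for $b_1$. The result is

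$$\lambda_{tr}(2\pi T)=\frac2{Q_2}-\frac1{Q_1}-1, \tag{9}$$

$$\lambda(2\pi T)=a_1+\frac19\left[\frac{2(a_1-a_2)^2}{2U_0+U_1-9/Q_3}-U_0-2U_1\right]. \tag{10}$$

In Eq. (10), $a_1$ is given by Eq. (9), and $a_2$ by Eq. (9) at temperature $2T$.

**Theorem 1.** *Suppose that the spectra and $\tau$ are independent of temperature. Then $Q_1,Q_2,Q_3$ on any temperature interval in the normal state determine $\alpha^2_{tr}F$ and $\tau$. They also determine $\alpha^2F$, unless $\alpha^2_{tr}F=0$.*

*Proof.* Equation (9) gives $\lambda_{tr}(\nu)$ on an interval. This function is analytic for ${\rm Re}\,\nu>0$ and is a Stieltjes transform in $\nu^2$, so it determines $\alpha^2_{tr}F$. Equation (8) then gives $\tau$. Since $a_2$ is now known, Eq. (10) gives $\lambda(\nu)$ on the same interval, and hence $\alpha^2F$. ∎

The exception is necessary. If $\alpha^2_{tr}F=0$, Eq. (7) gives the Drude result $Q_m=m/(m+\Gamma)$ for every $\alpha^2F$.

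The dependence on $b$ can be bounded at all $m$. Suppose that $b_k\ge0$, so that forward scattering dominates. Let $\bar U$ be the mean of the $U_n$, and let $S=\sum_{k\ge1}a_k$. Then

$$\bar U-\frac{S^2}{4(m+\gamma)}\le\frac m{Q_m}\le\bar U . \tag{11}$$

The upper bound is the Matsubara form of Allen's formula [6,9]. Neither bound depends on $b$.

To prove Eq. (11), note that the $b$ term in Eq. (7) is positive semidefinite and annihilates constants. The full matrix $M$ therefore satisfies $M\ge m+\gamma$. Let $e$ be the constant unit vector and $P$ the projector orthogonal to it. The Schur complement formula gives

$$m/Q_m=\bar U-\langle PUe,(PMP)^{-1}PUe\rangle ,$$

and $\|PUe\|^2$ is the variance of the $U_n$. Put $S_n=\sum_{k=1}^na_k$. Because $a_k$ decreases, $U_n-m-\gamma=S_n+S_{m-1-n}$ lies between $S_{m-1}$ and $2S_{m-1}$. The variance is thus at most $S^2/4$, which proves the bound.

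## IV. THE SUPERCONDUCTING STATE

Below $T_c$ every $Q_m$ involves all Matsubara frequencies, and the finite equations of section III are lost. Uniqueness survives.

**Theorem 2.** *Let $\alpha^2F\ne0$, and let $(f,g)$ solve Eq. (3) with $\sum_xf_x\ne0$, where the sum may be infinite. Suppose that a second model at the same temperature has the same $D_m$ for all $m\ge0$. Then it has the same $\alpha^2F$ and, up to a common sign of $f$ and $C$, the same $f_x$, $g_x$ and $C_x$.*

The hypothesis says that the equal-time pair amplitude is nonzero. It holds for any nonzero gap function of one sign, and whenever $C_\infty\ne0$. For a common cutoff, $\mu^*$ is then also determined, provided $\sum_{|y|<\omega_c}f_y\neq0$.

The proof compares logarithmic singularities at short imaginary time. Of the second solution it uses only Eq. (3), the parities of $f$ and $g$, the relation $f^2+g^2=1$, and $g_x\to1$.

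### A. Short time expansions

The transform of an even sequence $h$ is $H(t)=\sum_xh_x\cos xt$. That of an odd sequence is $H(t)=\sum_xh_x\sin xt$. We take $0<t<2\pi$, and the transform of ${\rm sgn}\,x$ is $1/\sin(t/2)$. Capital letters denote transforms.

The transforms of $\ell*f$ and $\ell*g$ are $LF$ and $LG$, where

$$L(t)=\pi\int d\Omega\,\alpha^2F(\Omega)\,\frac{\cosh\Omega(\pi-t)-\cosh\pi\Omega}{\sinh\pi\Omega}=-\frac{\pi\beta}2t+O(t^2), \tag{12}$$

and $\beta=2\int\Omega\,\alpha^2F\,d\Omega$. This expression is entire in $t$. Its odd part is $-\pi\int\alpha^2F\sinh\Omega t\,d\Omega$. Thus $L$ fixes all odd moments of $\alpha^2F$, and hence $\alpha^2F$ itself by the Weierstrass theorem.

Call an even or odd sequence *regular* if, as $x\to+\infty$, it has an asymptotic expansion to all orders in terms $x^{-p}\ln^jx$. Here $p\ge1$ and $j\geq 0$ are integers, with finitely many $j$ for each $p$. Odd sequences may also contain ${\rm sgn}\,x$.

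Lerch's expansion [14] gives the transform of $h_x=x^{-p}$ $(x>0)$, for noninteger $p$, as

$$\frac{\pi\,t^{p-1}}{(p-1)!\,\cos(\pi p/2)}\quad(h\text{ even}),\qquad \frac{\pi\,t^{p-1}}{(p-1)!\,\sin(\pi p/2)}\quad(h\text{ odd}), \tag{13}$$

plus a power series in $t$ with the parity of $h$. Call a term $t^k$ *smooth* if $k\ge0$ has the parity of $h$ and there is no logarithm. Call every other term *singular*. Differentiating Eq. (13) in $p$ and passing to integer $p$ gives three rules.

**(i)** Apart from smooth terms, $x^{-p}\ln^jx$ transforms into $t^{p-1}$ times a polynomial in $\ln t$. Its degree is $j+1$ if $p-1$ has the parity of $h$, and $j$ otherwise. The singular terms of order $t^{p-1}$ and the terms of order $x^{-p}$ therefore determine each other.

**(ii)** The transform of a regular sequence is infinitely differentiable on $(0,2\pi)$. It has a termwise differentiable expansion in $t^k\ln^jt$ as $t\to0$. Conversely, a transform with these properties and with $k\ge0$ comes from a regular sequence. Indeed, subtracting finitely many terms of the type in (i) leaves a function with as many continuous derivatives as we wish.

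**(iii)** Let $h$ be even and $k$ odd, and let the highest logarithm of $H$ at order $t^k$ be $t^k\ln^jt$. Then the highest logarithm at order $t^{k+1}$ in the transform of $h/|x|$ is

$$-\frac{2\,t^{k+1}\ln^{j+1}t}{\pi(k+1)(j+1)} .$$

This follows because the ratio of the even coefficients in Eq. (13) at $p+1$ and $p$ is $-\cot(\pi p/2)/p$.

We write $\tilde O(t^k)$ or $\tilde O(x^{-p})$ for an expansion that begins at that order or later, with logarithms allowed. A transform is *flat* if its expansion vanishes. Its sequence then decays faster than any power.

**Lemma.** *The sequences $f$ and $g$ are regular.*

*Proof.* Say that $h$ is regular to order $N$ if it is a regular sequence plus a remainder $\rho$ with $\sum x^{2N}\rho_x^2<\infty$. Both $f$ and $g$ are regular to order zero.

Convolution with $\ell$ preserves this property. For the regular part this is rule (ii). The transform of $\rho$ has $N$ square integrable derivatives. Split it into an infinitely differentiable function and a part whose derivatives of order below $N$ vanish at $t=0$ and $t=2\pi$. The product of $L$ with the first part is covered by rule (ii). Its product with the second still has $N$ square integrable derivatives across the endpoints.

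At large $x$, Eq. (3) reads $f/g=(\ell*f-C_\infty)/(x+\ell*g)$. The division gains one power of $x$, so $f$ and $g$ are regular to order $N+1$. Induction completes the proof. ∎

Denote the second model by a prime, averages of the two models by a bar, and differences by $\delta$. Put $w=\delta f$ and $v=\delta g$. By parity,

$$\delta D_m=\sum_x(\bar f_xw_{x+m}-\bar g_xv_{x+m}).$$

This vanishes for every integer $m$, since $D_{-m}=D_m$. Transforming it, and using $f^2+g^2=1$, we obtain

$$\bar FW=\bar GV,\qquad \bar g\,v=-\bar f\,w . \tag{14}$$

The leading term of $\bar G$ is $2/t$. The next two subsections show that $W$ and $V$ are flat and that $\delta L=0$.

### B. The case where $C_\infty$ or $C'_\infty$ is nonzero

Choose the sign of $f'$ so that $C_\infty C'_\infty\ge0$. By Eq. (3), $\bar f\sim c/x$ with $c=-\bar C_\infty\ne0$. Hence $\bar F\sim-2c\ln t$.

Suppose that $W$ is not flat, and that its leading term is proportional to $t^l\ln^jt$. By Eq. (14), the leading term of $V$ is proportional to $t^{l+1}\ln^{j+1}t$.

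By rule (i), $v$ then begins at order $x^{-l-2}$. Its logarithmic degree is $j$ for even $l$ and $j+1$ for odd $l$. The sequence $w=-\bar gv/\bar f$ begins at order $x^{-l-1}$, with the same degree. For either parity of $l$, rule (i) now puts a term $t^l\ln^{j+1}t$ into $W$. This is a contradiction, so $W$ is flat. It follows that $V$ is flat and that $C_\infty=C_\infty'$.

The sequences $w$, $v$, $\bar\ell*w$ and $\bar\ell*v$ now decay faster than any power. Subtracting the two copies of Eq. (3) shows that the same is true of

$$\bar g\,(\delta\ell*\bar f)-\bar f\,(\delta\ell*\bar g). \tag{15}$$

If $\delta L\ne0$, it begins with some power $t^k$, $k\ge1$, because it is analytic. Then $\delta L\,\bar F$ begins with $t^k\ln t$, and $\delta L\,\bar G$ begins with $t^{k-1}$.

- For odd $k$, the first term of (15) begins with $x^{-k-1}\ln x$ and the second is $O(x^{-k-1})$.
- For even $k$, the first term begins with $x^{-k-1}$. The leading term of $\delta L\,\bar G$ is smooth, so the second is $\tilde O(x^{-k-2})$.

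In neither case can the two terms cancel. Hence $\delta L=0$.

### C. The case $C_\infty=C'_\infty=0$

Starting from $f=O(1/x)$, Eq. (3) and rule (i) give $f=\tilde O(x^{-3})$. Thus $F_0=\sum_xf_x$ is finite. Repeating the step gives

$$\ell*g=-\frac\beta x+\tilde O(x^{-3}),\qquad f=\frac{\beta F_0}{2x^3}+\tilde O(x^{-5}),\qquad g=1+O(x^{-6}).$$

At large $x$, $xf-\ell*f$ begins at order $x^{-4}$ with no logarithm. Applying rule (iii) to $LF$ at orders $t$ and $t^3$ therefore gives

$$F=F_0\left[1+\frac\beta2t^2\ln t+\frac{\beta^2}{16}t^4\ln^2t\right]+\cdots . \tag{16}$$

The omitted terms are multiples of $t^2$, $t^4$ and $t^4\ln t$, and $\tilde O(t^5)$. The first singular term of $G-2/t$ is at most a multiple of $t^5\ln t$.

By Eq. (14), $F^2-G^2$ is the same for both models. Its coefficients of $t^2\ln t$ and $t^4\ln^2t$ are $\beta F_0^2$ and $3\beta^2F_0^2/8$, which are nonzero by hypothesis. Hence $\beta'=\beta$ and, after a choice of sign, $F_0'=F_0$. Equation (16) then also holds for $\bar F$.

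Suppose that $\delta L$ and $W$ are not both flat. Let $r$ be the largest integer such that $\delta L=\tilde O(t^r)$ and $W=\tilde O(t^{r-1})$. We have just shown that $r\ge2$, and Eq. (14) gives $V=\tilde O(t^r)$.

The difference of the two copies of Eq. (3), with $v$ eliminated, is

$$\left[x-\frac\beta x+\tilde O(x^{-3})\right]w=\left[1+O(x^{-6})\right]\delta(\ell*f)-\bar f\,\delta(\ell*g). \tag{17}$$

The transforms of $\delta(\ell*f)$ and $\delta(\ell*g)$ are

$$A=\delta L\,\bar F+\bar LW=\tilde O(t^r),\qquad B=\delta L\,\bar G+\bar LV=\tilde O(t^{r-1}).$$

Consequently $w=\tilde O(x^{-r-2})$ and $v=\tilde O(x^{-r-5})$. Thus $W$ has no singular term below order $t^{r+1}$, and $V$ has none below order $t^{r+4}$.

*Even $r$.* A term of order $t^{r-1}$ in $W$ would be singular, so it is absent. Hence $\delta L$ begins with $dt^r$, $d\ne0$, and $V=\tilde O(t^{r+1})$.

The leading terms of $A$ and $B$ are now smooth, so each estimate improves by one order:

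$$\delta(\ell*g)=\tilde O(x^{-r-1}),\qquad w=\tilde O(x^{-r-3}),\qquad v=\tilde O(x^{-r-6}).$$

Equation (17) becomes $xw=\delta(\ell*f)+\tilde O(x^{-r-4})$, and $W$ has no term of order $t^{r+1}$.

The singular part of $A$ at order $t^{r+2}$ is $\frac12d\beta F_0\,t^{r+2}\ln t$, which is nonzero. Therefore $w$ has a nonzero term of order $x^{-r-4}$, and $W$ has a nonzero term of order $t^{r+3}$. So does $\bar FW$, because $\bar F$ has no $t$ or $t^3$ term.

On the other hand, $V$ has no singular term below order $t^{r+5}$. Thus $\bar GV$ contains only even powers through order $t^{r+3}$. Since $r+3$ is odd, this contradicts Eq. (14).

*Odd $r$.* Write $\delta L=-\frac\pi2\eta\,t^r+\cdots$. The leading term of $A$ has no logarithm. Keeping the highest logarithm at each order, we can write

$$W=F_0\left[\xi\,t^{r-1}+\xi_1t^{r+1}\ln t+\xi_2t^{r+3}\ln^2t\right]+\cdots ,$$

where $\xi$ and $\eta$ are not both zero. In the same notation,

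$$A=-\frac\pi2F_0\left[(\eta+\beta\xi)\,t^r+\beta\left(\frac\eta2+\xi_1\right)t^{r+2}\ln t\right]+\cdots ,$$

and the term of order $t^{r+1}$ in $A$ is smooth.

The leading term of $B$ also has no logarithm. The corrections to $xw=\delta(\ell*f)$ in Eq. (17) therefore first enter $w$ at order $x^{-r-4}$, without a logarithm. They do not affect $\xi_1$ or $\xi_2$, and rule (iii) gives

$$\xi_1=\frac{\eta+\beta\xi}{r+1},\qquad \xi_2=\frac{\beta\,(\eta/2+\xi_1)}{2(r+3)} . \tag{18}$$

The $x^{-r-5}$ term of $v$ has no logarithm, so $V$ has at most one logarithm at order $t^{r+4}$. Hence $\bar GV$ contains neither $t^{r+1}\ln t$ nor $t^{r+3}\ln^2t$. The same must hold for $\bar FW$, which requires

$$\xi_1+\frac\beta2\xi=0,\qquad \xi_2+\frac\beta2\xi_1+\frac{\beta^2}{16}\xi=0 . \tag{19}$$

The first condition and Eq. (18) give $\eta=-\beta\xi(r+3)/2$. The second then becomes

$$\beta^2\xi\left[\frac{r+5}{8(r+3)}+\frac3{16}\right]=0 .$$

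Thus $\xi=\eta=0$, which is again a contradiction.

We conclude that $W$, $V$ and $\delta L$ are flat. Since $\delta L$ is analytic, it vanishes.

### D. Equality of the gap functions

In both cases $L=L'$, so the two spectra $\alpha^2F$ are equal. Flatness alone does not yet imply $w=0$.

Subtract the two copies of Eq. (3) once more. For $|x|$ larger than some $x_0$,

$$|v|\le|w|,\qquad |xw|\le{\rm const}\times\big(|w|+|v|+|\ell*w|+|\ell*v|\big).$$

Let $J_N=\|x^Nw\|_2+\|x^Nv\|_2$. Equation (12) gives $|L^{(k)}(t)|\le{\rm const}\times\Omega_{max}^k$ on $[0,2\pi]$.

Because $W$ and $V$ are flat, $LW$ and $LV$ can be differentiated any number of times without endpoint terms. The Leibniz rule and Parseval's identity give

$$J_{N+1}\le\kappa\sum_{k=0}^N\binom Nk\Omega_{max}^k\,J_{N-k}+x_0^{N+1}J_0 ,$$

with $\kappa$ independent of $N$. Take $q\ge\max(\Omega_{max},\,2e\kappa,\,2x_0)$. Induction then gives $J_N\le J_0\,q^NN!$.

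It follows that $W$ and $V$ are real analytic on the whole real line. Being flat at $t=0$, they vanish. Thus $f=f'$ and $g=g'$. Since $g_x\ne0$, Eq. (3) gives $C=C'$. This proves Theorem 2. ∎

### E. Finite scattering and finite data

The proof used infinite $\Gamma$ and arbitrarily high frequencies. Two consequences avoid these limits. In both, the reference model satisfies the hypothesis of Theorem 2.

**Corollary 1.** *If a second model has a different $\alpha^2F$, the two sequences $Q_m$ can coincide for at most finitely many values of $\Gamma$, whatever the transport spectra are.*

*Proof.* The operator $K_m$ has compact resolvent, so $Q_m$ is meromorphic in $\Gamma$. Suppose that the sequences coincide at infinitely many rates. If these rates are unbounded, Eq. (6) gives $D_m=D_m'$. If they accumulate at a finite point, the identity theorem gives $Q_m=Q'_m$ for all $\Gamma$, and again $D_m=D'_m$. Theorem 2 then makes the spectra equal. ∎

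Now fix $T$ and the Coulomb cutoff. Consider all models with $\alpha^2F$ supported in a fixed interval $[\Omega_{min},\Omega_{max}]$, $\Omega_{min}>0$, and with fixed upper bounds on $\lambda$ and $|\mu^*|$. Their transport spectra are arbitrary.

**Corollary 2.** *For a reference model in this class and any $\epsilon>0$, there are $m_0$, $\Gamma_0$ and $\epsilon'>0$ with the following property. Every model in the class with $\Gamma\ge\Gamma_0$ and $|\Gamma Q_m-D^{\rm ref}_m|\le\epsilon'$ for $0\le m\le m_0$ satisfies $|\lambda-\lambda^{\rm ref}|\le\epsilon$.*

*Proof.* Otherwise there is a sequence of models with $\Gamma\to\infty$, with $\Gamma Q_m\to D_m^{\rm ref}$ for each $m$, and with $|\lambda-\lambda^{\rm ref}|>\epsilon$. Pass to a subsequence along which $\alpha^2F$ converges weakly, and $\mu^*$ and each $(f_x,g_x)$ converge.

Equation (3) bounds $|xf_x|$ uniformly, and Eq. (1) bounds $m^2\lambda_m$ uniformly. By dominated convergence the limit solves Eq. (3), and by Eq. (6) it has $D_m=D_m^{\rm ref}$. Its spectrum is therefore the reference spectrum. Weak convergence gives $\lambda\to\lambda^{\rm ref}$, a contradiction. ∎

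The same argument applies to the integral of $\alpha^2F$ against any continuous function.

## V. THE SPECIFIC CASE OF Ba$_{1-x}$K$_x$BiO$_3$

The fit of Ref. [1] used $1/\tau=25$ meV and a coupling of $0.2$. At 300 K we have $2\pi T=162.4$ meV and $\Gamma=0.154$. For any spectral shape and any angular dependence, Eq. (8) gives

$$Q_1=\frac1{1.154+\lambda_{tr}} .$$

This is $0.739$ for $\lambda_{tr}=0.2$ and $0.464$ for $\lambda_{tr}=1$. Given $\tau$ and the normalization, a single average of $\nu\sigma_2$ thus measures $\lambda_{tr}$ without a fit.

The pairing constant behaves differently. Keep $\alpha^2_{tr}F$ fixed at $\lambda_{tr}=0.2$, and add forward scattering of any strength. The averages $Q_1$ and $Q_2$ do not change. For a spectrum below 90 meV, which covers the phonons of BKBO [2],

$$S\le\frac{\pi^2}6\,\lambda_{tr}\left(\frac{90}{162.4}\right)^2<0.102 .$$

By Eq. (11), the relative change of every $Q_m$ with $m\ge3$ is at most

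$$\frac{S^2}{4(3+\gamma)^2}<2.4\times10^{-4},$$

however large $\lambda$ becomes. This bound concerns the averages (4), not the pointwise values of $\nu\sigma_2$. It shows that Eq. (10), although exact, would demand extreme accuracy at room temperature. Passing from a small $\lambda_{tr}$ to a small $\lambda$ in practice requires a separate assumption about the scattering angles.

Below $T_c$ no such assumption is needed. A model with $\lambda=0.2$ and $\mu^*<0$ cannot have the same dirty limit conductivity as a phonon-driven model with $\lambda\approx1$. This holds at every temperature below $T_c$, for all spectral shapes and all values of $\lambda_{tr}$. By Corollary 2, finitely many averages of finite accuracy separate the two in a sufficiently dirty sample.

The crystal of Ref. [1] is not in the dirty limit at the highest phonon frequencies, and we have not reanalysed its data. We therefore draw no conclusion about the mechanism in BKBO.

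## VI. CONCLUSIONS

The imaginary part of the conductivity of an isotropic Eliashberg superconductor contains much more than the position of the gap. In the dirty limit, at one temperature, it determines the entire gap function, the pairing spectrum and the Coulomb term. No spectral shape, plasma frequency or relation between $\alpha^2F$ and $\alpha^2_{tr}F$ has to be assumed.

In the normal state, Eqs. (9) and (10) extend the exact inversion of Ref. [9] to include vertex corrections, and they recover the two spectra separately. Equation (11) limits how much forward scattering can change the Matsubara response.

Two questions remain open. Corollary 1 does not establish uniqueness below $T_c$ at one prescribed finite impurity rate. Corollary 2 gives no explicit rate of convergence, which would be needed to attach error bars to an inversion of measured data.

## References

1. F. Marsiglio, J. P. Carbotte, A. Puchkov and T. Timusk, Phys. Rev. B **53**, 9433 (1996); arXiv:cond-mat/9602030.
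2. H. J. Kaufmann, O. V. Dolgov and E. K. H. Salje, arXiv:cond-mat/9807314.
3. R. Nourafkan, F. Marsiglio and G. Kotliar, Phys. Rev. Lett. **109**, 017001 (2012).
4. Z. Li, G. Antonius, M. Wu, F. H. da Jornada and S. G. Louie, Phys. Rev. Lett. **122**, 186402 (2019).
5. W. L. McMillan and J. M. Rowell, Phys. Rev. Lett. **14**, 108 (1965).
6. P. B. Allen, Phys. Rev. B **3**, 305 (1971).
7. F. Marsiglio, T. Startseva and J. P. Carbotte, Phys. Lett. A **245**, 172 (1998).
8. S. V. Dordevic *et al.*, Phys. Rev. B **71**, 104529 (2005); E. Schachinger, D. Neuber and J. P. Carbotte, arXiv:cond-mat/0510662.
9. S. V. Shulga, arXiv:cond-mat/0101243.
10. D. L. Maslov and A. V. Chubukov, arXiv:1208.3485.
11. T. Holstein, Ann. Phys. (N.Y.) **29**, 410 (1964); G. Eilenberger, Z. Phys. **214**, 195 (1968).
12. E. A. Yuzbashyan and B. L. Altshuler, Phys. Rev. B **106**, 014512 (2022).
13. D. C. Mattis and J. Bardeen, Phys. Rev. **111**, 412 (1958); S. B. Nam, Phys. Rev. **156**, 470 (1967).
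14. A. Erdélyi *et al.*, *Higher Transcendental Functions*, Vol. 1 (McGraw-Hill, 1953), Sec. 1.11. For $0<t<2\pi$ and noninteger $p$, the formula used is
$$\sum_{x=1/2,\,3/2,\dots}x^{-p}e^{ixt}=(-p)!\,(-it)^{p-1}+\sum_{k\ge0}\zeta\!\left(p-k,\tfrac12\right)\frac{(it)^k}{k!}.$$
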